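\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Lemma,sibling=thm]{lem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Psef}{\overline{\operatorname{Eff}}}

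\title{Jacobi forms and effective cones of Hilbert schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g\geq3$ and $d\geq g+3$. We show that the Hilbert scheme of non-special curves of degree $d$ and genus $g$ in $\PP^r$, $r\geq 3$, and the Severi variety of plane curves of degree $d$ and geometric genus $g$ have, after normalisation, non-polyhedral pseudo-effective cones and non-closed effective cones. In particular their Cox rings are not finitely generated. The proof bounds the boundary of the cone from both sides, by fractional powers, near an explicit theta class.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To run the minimal model program on a parameter space one first needs its cone of effective divisors. For the Hilbert scheme of points in the plane this cone is polyhedral and splits into finitely many chambers, and the resulting models have been studied through Bridgeland stability~\cite{ABCH}. The same program has been pursued for curves in projective space. The effective cone is known for the Hilbert schemes of twisted cubics~\cite{Chen}, of pairs of skew lines~\cite{CCN} and of elliptic quartics~\cite{CN,GLS}, and for the space of rational stable maps of degree $d\leq r$ to $\PP^r$~\cite{CHS}. In each case it is polyhedral. For plane curves, the study of divisor classes on the Severi variety goes back to Diaz and Harris~\cite{DH}. These works lead to the question of whether the principal components of Hilbert schemes of curves, and the Severi varieties, always have polyhedral effective cones, and whether they are Mori dream spaces in the sense of~\cite{HK}.

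For moduli spaces of pointed curves the corresponding question has a negative answer: in genus one by Chen and Coskun~\cite{CC}, in higher genus with at least two points by Mullane~\cite{Mullane}, and in genus zero by Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} and by Braun~\cite{Braun}. All of these arguments depend on having several labelled points, and an embedded curve has none. In this paper we answer the question negatively for all non-special curves of genus at least three in $\PP^r$, $r\geq3$, and for plane curves in the same range of degrees.

We work over $\CC$. Fix
\[
g\geq3,\qquad r\geq2,\qquad d\geq g+3 .
\]
Consider the maps $f\colon C\to\PP^r$ of degree $d$, birational onto their image, with $C$ smooth of genus $g$ and $H^1(C,f^*\mathcal{O}(1))=0$. They form an irreducible family. Let $\Ch_{d,g,r}$ be the closure of the cycles $f(C)$ in the Chow variety. The spaces we consider need not be $\QQ$-factorial, so we take their effective cones in the group of Weil divisor classes.

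\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $X$ be a normal projective variety with a birational morphism to $\Ch_{d,g,r}$. Then $\Cl(X)$ is finitely generated, the pseudo-effective cone $\Psef(X)\subset\Cl(X)_\RR$ is not polyhedral, and the effective cone $\Eff(X)$ is not closed.
\end{restatable}

\begin{restatable}{cor}{maincor}\label{cor:main}
The conclusions of Theorem~\ref{thm:main} hold for the normalisations of
\begin{enumerate}
\item the component of the Hilbert scheme of $\PP^r$, $r\geq3$, containing the smooth non-special curves of degree $d$ and genus $g$;
\item the closed Severi variety of plane curves of degree $d$ and geometric genus $g$;
\item the corresponding component of the space of stable maps $\overline{M}_g(\PP^r,d)$.
\end{enumerate}
None of these varieties has a finitely generated Cox ring, and no $\QQ$-factorial projective variety mapping birationally onto one of them is a Mori dream space.
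\end{restatable}

The first cases are the sextics of genus three in $\PP^3$ and the plane sextics with seven nodes.

The obstruction already appears on irreducible curves with at most one node. Let $\PPP$ be the universal Picard variety of degree $d$ over such curves. Its rational Picard group has a basis consisting of a theta class $\xi$, the Hodge class $\lambda$ and the class $\delta$ of the nodal curves. Put
\[
B(k)=\sup\{\,b\in\RR \mid \xi+k\lambda-b\delta\in\Psef(\PPP)\,\}.
\]
For a polyhedral cone this function would be piecewise linear. Instead it leaves the origin with a vertical tangent.

\begin{restatable}{thm}{shape}\label{thm:shape}
There are constants $c_1,c_2,k_0>0$, depending only on $g$, such that
\[
c_1\,k^{\frac{2g}{2g+1}}\ \leq\ B(k)\ \leq\ c_2\,k^{\frac23}\qquad\text{for }0\leq k\leq k_0 .
\]
The class $\xi$ lies in $\Psef(\PPP)$ but not in $\Eff(\PPP)$, and $\Psef(\PPP)$ is not polyhedral.
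\end{restatable}

The lower bound comes from explicit divisors. We ask that the first $(2n)^g$ multiples of a point of the Jacobian lie on a member of $|2n\Theta|$. This condition is the vanishing of a determinant of theta functions, and most rows of the determinant vanish to high order on nodal curves.

\begin{restatable}{prop}{determinants}\label{prop:det}
For $n\geq1$ and $R=(2n)^g$, a positive multiple of
\[
\xi+\frac{3}{n(R+1)(2R+1)}\,\lambda-\frac{1}{2(R+1)(2R+1)}\,\delta
\]
is effective on $\PPP$.
\end{restatable}

For the upper bound we restrict an effective divisor to the loci where a power of the line bundle is pluricanonical. The class $\xi$ is trivial on these loci, so the restriction is governed by modular forms on $\MM_g$. Vanishing along $\delta$ spreads to a definite proportion of the cusps of these loci, and this is possible only if the weight is large.

\begin{restatable}{prop}{bound}\label{prop:bound}
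There is a constant $c_3$, depending only on $g$, such that every effective class $m\xi+k\lambda-b\delta$ on $\PPP$ satisfies
\[
m\geq0,\qquad k\geq0,\qquad \min\{b,m/4\}^3\leq c_3\,k^2m .
\]
Moreover $k>0$ whenever $m>0$.
\end{restatable}

The closest earlier result that we know is the theorem of Botero, Burgos Gil, Holmes and de Jong~\cite{BBHJ} that rings of Siegel--Jacobi forms of bounded relative index are not finitely generated. It rests on the same degeneration of the theta class, but concerns section rings and not the shape of the cone. Several ideas in our proof come from elsewhere. The theta decomposition and the specialisation of Jacobi forms to torsion points are from~\cite{EZ,Ziegler}. The order of a Jacobi form as a function of the torsion point is studied in genus one in~\cite{GSZ}. The smallness of theta functions near a cusp, combined with evaluation at the multiples of a point, underlies David's lower bounds for heights~\cite{David}.

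We do not treat special curves, curves of genus at most two, or plane curves with $d=g+2$. We also do not determine the exact exponent in Theorem~\ref{thm:shape}.

\section{Preliminaries}

\subsection{Effective cones}
Let $Y$ be a normal variety whose class group is finitely generated. We write $\Eff(Y)\subset\Cl(Y)_\RR$ for the convex cone spanned by the prime divisors and $\Psef(Y)$ for its closure. If $Y$ is projective and $\QQ$-factorial, then $\Cl(Y)_\RR=N^1(Y)_\RR$ and these are the usual cones. We use the same notation for smooth Deligne--Mumford stacks. Removing a closed subset of codimension at least two changes neither cone.

\begin{lem}\label{lem:open}
Let $U\subset Y$ be a dense open subset. If $\Psef(Y)$ is polyhedral, then so is $\Psef(U)$.
\end{lem}

\begin{proof}
Restriction maps $\Eff(Y)$ onto $\Eff(U)$. Hence the image of $\Psef(Y)$ lies between $\Eff(U)$ and $\Psef(U)$. This image is polyhedral and therefore closed, so it equals $\Psef(U)$.
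\end{proof}

\subsection{Modular forms on $\MM_g$}\label{sec:modular}
Let $\mathcal{T}_g$ be Teichm\"uller space, let $\tau=\tau(t)$ be the period matrix of $t\in\mathcal{T}_g$, and put $\ee(x)=e^{2\pi ix}$. An element $\gamma$ of the mapping class group $\Mod_g$ acts on $\tau$ through a symplectic matrix $\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)$. We write $S_\gamma=\gamma_3\tau+\gamma_4$. A \emph{modular form of weight $k$} for a subgroup $\Gamma\subset\Mod_g$ of finite index is a holomorphic function on $\mathcal{T}_g$ with $f(\gamma t)=\det(S_\gamma)^kf(t)$ for all $\gamma\in\Gamma$. For $\Gamma=\Mod_g$ these are the holomorphic sections of $\lambda^k$ on $\MM_g$.

Fix a general irreducible curve with one node, and a symplectic basis on the nearby smooth curves whose first $a$-cycle is the vanishing cycle. On the base of the versal deformation, $q=\ee(\tau_{11})$ is an equation for the nodal locus. All other entries of $\tau$ extend holomorphically, and the frame of $\lambda$ given by the normalised differentials extends as a frame. We complete $q$ to a system of coordinates $(q,s)$. For a function with an expansion in fractional powers of $q$, with coefficients depending on $s$, we write $\ord$ for the least exponent that occurs.

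\begin{lem}\label{lem:koecher}
Let $f\neq0$ be a modular form of weight $k$ for $\Gamma$. Then $k\geq0$ and $\ord f\geq0$. There is a constant $c_0=c_0(g)$ such that $\ord f\leq c_0k$ if $\Gamma=\Mod_g$.
\end{lem}

\begin{proof}
First let $\Gamma=\Mod_g$. As $g\geq3$, the boundary of $M_g$ in its closure in the Satake compactification has codimension two. So a power of $f$ extends to the normalisation of that closure, and pulls back to a section on $\overline{\MM}_g$. Thus $\ord f\geq0$, and $k\lambda-(\ord f)\delta_0$ is $\QQ$-effective on $\overline{\MM}_g$. Intersecting with $A^{3g-4}$ for an ample class $A$ gives $k\geq 0$ and $\ord f\leq c_0k$, where $c_0=(\lambda\cdot A^{3g-4})/(\delta_0\cdot A^{3g-4})$.

In general, the elementary symmetric functions of the finitely many translates of $f$ are modular forms for $\Mod_g$. The product of the translates is non-zero, so $k\geq0$. Also $f$ satisfies a monic equation whose coefficients are bounded near $q=0$, so $\ord f\geq0$.
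\end{proof}

\subsection{Jacobi forms}\label{sec:jacobi}
Let $\MM_g'$ be the stack of irreducible stable curves with at most one node, and let $\JJ\to\MM_g'$ be the generalised Jacobian. Over $\MM_g$ it carries a canonical symmetric line bundle $\LL$, rigidified along the zero section, whose class on each fibre is $2\Theta$. A \emph{Jacobi form of weight $k$ and index $m$} is an algebraic section of $\LL^m\otimes\lambda^k$ over $\MM_g$. It lifts to a holomorphic function $F(t,z)$ on $\mathcal{T}_g\times\CC^g$ satisfying
\begin{align*}
F(t,z+\tau u+v)&=\ee\bigl(-m(u^T\tau u+2u^Tz)\bigr)F(t,z) &&(u,v\in\ZZ^g),\\
F\bigl(\gamma t,(S_\gamma^{T})^{-1}z\bigr)&=\det(S_\gamma)^k\,\ee\bigl(m\,z^TS_\gamma^{-1}\gamma_3z\bigr)F(t,z) &&(\gamma\in\Mod_g).
\end{align*}
The functions $(q,s,z)$ are local coordinates on $\JJ$ near the nodal fibres. The canonical extension of $\LL$ to the semi-abelian scheme $\JJ$ is trivial in these coordinates, see~\cite{FC}. We denote this extension by $\LL$ too. It satisfies $[N]^*\LL\cong\LL^{N^2}$ for all $N$. The order of $F$ along the nodal divisor is then the largest integer $\ord F$ such that $q^{-\ord F}F$ is holomorphic in $(q,s,z)$.

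For $m\geq1$ and $\mu\in(\ZZ/2m)^g$ put
\[
\theta_{m,\mu}(\tau,z)=\sum_{\ell\in\ZZ^g,\ \ell\equiv\mu\ (2m)}\ee\Bigl(\frac{\ell^T\tau\ell}{4m}+\ell^Tz\Bigr).
\]
We use two classical facts~\cite{Igusa,Ziegler}. The $(2m)^g$ functions $\theta_{m,\mu}$ form a basis for the sections of $\LL^m$ on each smooth fibre. The vector $(\theta_{m,\mu})_\mu$ transforms like a Jacobi form of weight $\frac12$ and index $m$, up to constant matrices that belong to a finite group. Note also that, for $\alpha,\beta\in\QQ^g$, the series expansions give
\begin{align}
\ord\theta_{m,\mu}(\tau,z)&\geq\min_{\ell\equiv\mu}\frac{\ell_1^2}{4m},\label{eq:ordtheta}\\
\ord\Bigl(\ee(m\alpha^T\tau\alpha)\,\theta_{m,\mu}(\tau,\tau\alpha+\beta)\Bigr)&\geq\min_{\ell\equiv\mu}\frac{(\ell_1+2m\alpha_1)^2}{4m}.\label{eq:ordtorsion}
\end{align}

\subsection{Divisor theory on the universal Picard variety}\label{sec:picard}
Let $\PPP\to\MM_g'$ be the relative Picard scheme of degree $d$. The map
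\[
\phi\colon\PPP\longrightarrow\JJ,\qquad (C,L)\longmapsto\bigl(C,\,L^{2g-2}\otimes\omega_C^{-d}\bigr)
\]
is \'etale and surjective. Over $\MM_g$ it is finite of degree $\nu=(2g-2)^{2g}$. We define $\xi=c_1(\phi^*\LL)$. The nodal curves form an irreducible divisor $\Delta\subset\PPP$, whose class we call $\delta$.

\begin{lem}\label{lem:pic}
The group $\Pic(\PPP)$ is finitely generated, and $\xi,\lambda,\delta$ form a basis of $\Pic(\PPP)_\QQ$.
\end{lem}

\begin{proof}
For $g\geq3$ the Picard group of $\PPP\setminus\Delta$ is free of rank two~\cite[Theorem B]{MV}. The class $\xi$ is ample on the fibres over $\MM_g$. The class $\lambda$ is not torsion, since a trivialisation of a positive power would descend to $\MM_g$, and its inverse would be a modular form of negative weight. So $\xi$ and $\lambda$ form a rational basis on $\PPP\setminus\Delta$. A unit on $\PPP\setminus\Delta$ descends to a modular form of weight zero, which has order zero by Lemma~\ref{lem:koecher}. Hence $\delta$ is not torsion.
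\end{proof}

\section{Classes of theta determinants}

Fix $n\geq1$ and put $R=(2n)^g$. Define
\[
\Phi_n(t,z)=\det\bigl(\theta_{n,\mu}(\tau,az)\bigr)_{\mu\in(\ZZ/2n)^g,\ 1\leq a\leq R}.
\]
This is the determinant of the map that evaluates the sections of $\LL^n$ at the points $z,2z,\dots,Rz$. In particular its zero locus is algebraic.

\begin{lem}\label{lem:nonzero}
The function $\Phi_n$ is not identically zero.
\end{lem}

\begin{proof}
Fix $t$. The Jacobian has only countably many abelian subvarieties, so we may choose $v\in\CC^g$ such that the line $\CC v$ has Zariski dense image in it. The $R$ entire functions $w\mapsto\theta_{n,\mu}(\tau,wv)$ are then linearly independent. Their span has a basis $f_i(w)=w^{e_i}+\cdots$ with $e_1<\dots<e_R$. Up to a non-zero constant,
\[
\Phi_n(t,wv)=\det\bigl(f_i(aw)\bigr)=\det\bigl(a^{e_i}\bigr)\,w^{e_1+\dots+e_R}+\cdots .
\]
By Descartes' rule of signs, a non-zero real polynomial with at most $R$ terms has at most $R-1$ positive roots. So it cannot vanish at all of $1,\dots,R$, and $\det(a^{e_i})\neq0$.
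\end{proof}

\determinants*

\begin{proof}
The $a$th column of the matrix transforms with weight $\frac12$ and index $na^2$, up to a constant matrix which is the same for all columns and lies in a finite group. So $\Phi_n$ transforms, up to roots of unity of bounded order, with weight $R/2$ and index
\[
M=n\sum_{a=1}^Ra^2=\frac{nR(R+1)(2R+1)}{6}.
\]
A suitable power $\Phi_n^p$ is therefore a Jacobi form, and it is non-zero by Lemma~\ref{lem:nonzero}.

Represent the first coordinate of $\mu$ by an integer $\mu_1$ with $-n<\mu_1\leq n$. By~\eqref{eq:ordtheta}, every entry in the row indexed by $\mu$ has order at least $\mu_1^2/4n$. Hence
\[
\ord\Phi_n\ \geq\ \frac{R}{2n}\sum_{-n<\mu_1\leq n}\frac{\mu_1^2}{4n}\ =\ \frac{R}{2n}\cdot\frac{2n^2+1}{12}\ \geq\ \frac{Rn}{12}.
\]
Pulling $\Phi_n^p$ back by $\phi$ shows that a multiple of $M\xi+\frac R2\lambda-\frac{Rn}{12}\delta$ is effective. Dividing by $M$ gives the stated class.
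\end{proof}

\section{Vanishing orders of Jacobi forms}

In this section $F$ is a non-zero Jacobi form of weight $k$ and index $m$. Restricting to a general fibre shows that $m\geq0$. If $m=0$, then $F$ is a modular form. If $m>0$, there are unique holomorphic functions $h_\mu$ on $\mathcal{T}_g$ with
\begin{equation}\label{eq:decomp}
F=\sum_{\mu\in(\ZZ/2m)^g}h_\mu(t)\,\theta_{m,\mu}(\tau,z).
\end{equation}
For $\ell\in\ZZ^g$ we write $h_\ell$ for the function attached to the residue class of $\ell$.

\begin{lem}\label{lem:coefficients}
We have $k\geq0$ and $\ord F\geq0$. If $m>0$, then $k>0$ and
\[
\ord h_\ell\ \geq\ \max\Bigl\{0,\ \ord F-\frac{\ell_1^2}{4m}\Bigr\}\qquad\text{for all }\ell\in\ZZ^g .
\]
\end{lem}

\begin{proof}
For $m=0$ this is Lemma~\ref{lem:koecher}, so let $m>0$. By the transformation law of the theta functions, each $h_\mu^2$ is a modular form of weight $2k-1$ for a subgroup of finite index. Lemma~\ref{lem:koecher} gives $2k-1\geq0$ and $\ord h_\mu\geq0$. Then $\ord F\geq0$ by~\eqref{eq:ordtheta} and~\eqref{eq:decomp}. Finally, comparing Fourier coefficients in~\eqref{eq:decomp} gives
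\[
h_\ell(t)\,\ee\Bigl(\frac{\ell^T\tau\ell}{4m}\Bigr)=\int_{[0,1]^g}F(t,x)\,\ee(-\ell^Tx)\,dx .
\]
The right side has order at least $\ord F$, and the exponential factor on the left has order exactly $\ell_1^2/4m$.
\end{proof}

For $\alpha,\beta\in\QQ^g$ define
\[
F_{\alpha,\beta}(t)=\ee(m\alpha^T\tau\alpha)\,F(t,\tau\alpha+\beta).
\]
The next lemma shows that vanishing of $F$ along the nodal divisor forces vanishing at the torsion points for which $\alpha_1$ is small. We write $x_+=\max\{x,0\}$.

\begin{lem}\label{lem:spread}
Let $m>0$ and $0\leq b\leq\ord F$. Then
\[
\ord F_{\alpha,\beta}\ \geq\ \bigl(\sqrt b-\sqrt m\,|\alpha_1|\bigr)_+^2 .
\]
\end{lem}

\begin{proof}
Put $y=\sqrt m\,|\alpha_1|$. Consider the term of~\eqref{eq:decomp} indexed by $\mu$. Choose $\ell\equiv\mu$ attaining the minimum in~\eqref{eq:ordtorsion}, and put $x=|\ell_1|/(2\sqrt m)$. By~\eqref{eq:ordtorsion} and Lemma~\ref{lem:coefficients}, this term contributes to $F_{\alpha,\beta}$ a function of order at least
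\[
(b-x^2)_++(x-y)^2 .
\]
This is non-negative, so we may assume $y\leq\sqrt b$. If $x\leq\sqrt b$, the expression equals $b-2xy+y^2$, which is at least $(\sqrt b-y)^2$. If $x\geq\sqrt b$, it equals $(x-y)^2$, which is again at least $(\sqrt b-y)^2$.
\end{proof}

\begin{lem}\label{lem:average}
Let $m>0$ and $0\leq b\leq\min\{\ord F,\,m/4\}$. Then $b^3\leq\frac94c_0^2\,k^2m$.
\end{lem}

\begin{proof}
Let $N$ be a prime. The isomorphism $[N]^*\LL\cong\LL^{N^2}$ trivialises $\LL^{N^2}$ on the $N$-torsion. In this trivialisation the value of $F^{N^2}$ at the torsion point $\tau\alpha+\beta$ is $F_{\alpha,\beta}^{N^2}$. So the product
\[
G_N=\prod_{0\neq(\alpha,\beta)\in(\frac1N\ZZ/\ZZ)^{2g}}F_{\alpha,\beta}^{N^2}
\]
is a modular form for $\Mod_g$ of weight $kN^2(N^{2g}-1)$.

We claim that $G_N\neq0$ for all large $N$. Choose a Jacobian on which $F$ is not identically zero. For large $N$, the open set where $F\neq0$ contains a non-zero $N$-torsion point. So some factor of $G_N$ is non-zero. The group $\Mod_g$ permutes the non-zero $N$-torsion points transitively, so every factor is non-zero.

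Take representatives with $|\alpha_1|\leq\frac12$. Lemmas~\ref{lem:koecher} and~\ref{lem:spread} give
\[
\frac1{N^{2g}-1}\sum_{(\alpha,\beta)\neq0}\bigl(\sqrt b-\sqrt m\,|\alpha_1|\bigr)_+^2\ \leq\ \frac{\ord G_N}{N^2(N^{2g}-1)}\ \leq\ c_0k .
\]
Since $\sqrt{b/m}\leq\frac12$, as $N\to\infty$ the left side tends to
\[
\int_{-1/2}^{1/2}\bigl(\sqrt b-\sqrt m\,|x|\bigr)_+^2\,dx=\frac{2\,b^{3/2}}{3\,m^{1/2}} .\qedhere
\]
\end{proof}

We now pass from $\JJ$ to $\PPP$. The map $\phi$ is not finite over the nodal curves, so some care is needed in taking norms.

\bound*

\begin{proof}
The assertions are homogeneous. After passing to a multiple, we have a non-zero section $G$ of $\phi^*(\LL^m\otimes\lambda^k)$ on $\PPP\setminus\Delta$ whose order along $\Delta$ is at least $b$. The coefficients of the characteristic polynomial of $G$ with respect to $\phi$ are Jacobi forms. The last one is, up to sign, the norm $F$, which is non-zero of weight $\nu k$ and index $\nu m$. By Lemma~\ref{lem:coefficients} we get $m\geq0$ and $k\geq0$, with $k>0$ if $m>0$. For the remaining inequality we may assume $m>0$ and $b>0$.

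Let $\mathcal{O}$ be the local ring of $\JJ$ at the generic point of its nodal divisor. Trivialise $\LL$ and $\lambda$ there, so that $G$ becomes a rational function on $\PPP$. By Lemma~\ref{lem:coefficients}, the coefficients of its characteristic polynomial lie in $\mathcal{O}$. So $w(G)\geq0$ for every normalised discrete valuation $w$ of $\CC(\PPP)$ lying over $\mathcal{O}$. One of these valuations is the order along $\Delta$. Writing $f_w\geq1$ for the residue degrees, we find
\[
\ord F=\sum_wf_w\,w(G)\ \geq\ b .
\]
Lemma~\ref{lem:average}, applied to $F$ and the number $\min\{b,m/4\}$, gives
\[
\min\{b,m/4\}^3\leq\tfrac94c_0^2\,\nu^3k^2m .\qedhere
\]
\end{proof}

\shape*

\begin{proof}
Write the class in Proposition~\ref{prop:det} as $\xi+k_n\lambda-b_n\delta$. The sequence $k_n$ decreases to zero. Up to factors bounded above and below in terms of $g$, we have $k_n\asymp n^{-(2g+1)}$ and $b_n\asymp n^{-2g}$. In particular $\xi\in\Psef(\PPP)$ and $B(0)\geq0$. The class $\lambda$ is $\QQ$-effective, so $B(k)\geq b_n$ whenever $k\geq k_n$. Choosing $n$ with $k_n\leq k<k_{n-1}$ gives the lower bound.

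The three inequalities displayed in Proposition~\ref{prop:bound} are homogeneous closed conditions, and the $\QQ$-effective classes are dense in $\Psef(\PPP)$. So the inequalities hold on all of $\Psef(\PPP)$. For $m=1$ they give $\min\{b,\frac14\}^3\leq c_3k^2$. If $c_3k^2<4^{-3}$, this forces $b\leq c_3^{1/3}k^{2/3}$, which is the upper bound.

Suppose that $\xi$ is a positive real combination of effective classes. Each of them has $k\geq0$, so each has $k=0$, and therefore $m=0$. This is impossible, so $\xi\notin\Eff(\PPP)$.

Finally, suppose that $\Psef(\PPP)$ is polyhedral. Then $B$ is continuous and piecewise linear on $[0,k_0]$, with finitely many pieces. As $B(0)=0$, it follows that $B(k)=O(k)$. This contradicts the lower bound.
\end{proof}

\section{Effective cones of Hilbert schemes and Severi varieties}

We now show that, up to codimension two, the variety $X$ of Theorem~\ref{thm:main} contains a bundle of projective spaces over $\PPP$ as an open subset. Call a pair $(C,L)\in\PPP$ \emph{good} if no non-trivial automorphism of $C$ preserves $L$, if $H^1(C,L)=0$, and if $|L|$ is base point free and maps $C$ birationally onto its image.

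\begin{lem}\label{lem:good}
There is an open subset $P\subset\PPP$ consisting of good pairs whose complement has codimension at least two.
\end{lem}

\begin{proof}
The good pairs form a constructible set. We bound the dimension of its complement over $\MM_g$, and then show that a general point of $\Delta$ is good.

Let $C$ be smooth and fix $p\in C$. If $H^1(L(-x))\neq0$ for some $x\in C$, then $L\cong\omega_C(x-E)$ with $E$ effective of degree $2g-1-d$. Such bundles form a family of dimension at most $2g-d\leq g-3$. If $H^1(L(-p-x))\neq0$ for some $x$, then $L\cong\omega_C(p+x-E)$ with $E$ effective of degree $2g-d$. Such bundles form a family of dimension at most $2g-d+1\leq g-2$. Any other $L$ is non-special and base point free, and $p$ is a whole scheme-theoretic fibre of the map given by $|L|$, so that map is birational. Curves with automorphisms have positive codimension in $\MM_g$, and a non-trivial automorphism does not preserve the general $L$. So over $\MM_g$ the pairs that are not good have codimension at least two.

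Now let $(C,L)$ be general in $\Delta$. Then $C$ has no automorphisms. Let $\widetilde C$ be its normalisation, let $x,y$ be the points over the node, and let $\mathfrak{m}$ be the ideal of the node. The sheaf $L\otimes\mathfrak{m}$ is the push-forward of $L'=L|_{\widetilde C}(-x-y)$. This is a general line bundle of degree $d-2\geq(g-1)+2$ on a curve of genus $g-1$. By the same dimension counts, $L'$ is non-special and base point free and defines a birational map. Hence $|L|$ has no base points away from the node and defines a birational map. Moreover $H^1(L\otimes\mathfrak{m})=0$, so $H^1(L)=0$ and the node is not a base point.
\end{proof}

The stack $P$ is a smooth variety. It is quasi-projective, being an open subset of Caporaso's compactified universal Picard variety~\cite{Caporaso}. Let
\[
\pi\colon Q\longrightarrow P
\]
be the Severi--Brauer scheme whose fibre over $(C,L)$ is the projective space of tuples $(s_0,\dots,s_r)\in H^0(C,L)^{r+1}$. The variety $Q$ is smooth and quasi-projective, and $\Pic(Q)$ is finitely generated by Lemma~\ref{lem:pic}. Let $U\subset Q$ be the open subset where the $s_i$ have no common zero and define a map $C\to\PP^r$ that is birational onto its image.

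\begin{lem}\label{lem:big}
The complement of $U$ in $Q$ has codimension at least two.
\end{lem}

\begin{proof}
Every fibre of $\pi$ meets $U$, because a general projection of an integral curve to $\PP^r$, $r\geq2$, is birational. So a divisor in $Q\setminus U$ would dominate $P$, and it is enough to consider a general fibre. There $C$ is smooth, and $L$ embeds it as a non-degenerate curve in $\PP^{d-g}$, where $d-g\geq3$. If $(s_0,s_1,s_2)$ defines a birational morphism, then so does $(s_0,\dots,s_r)$. So we may assume $r=2$.

For $p\in C$, let $Y_p\subset\PP^{d-g}$ be the cone over $C$ with vertex $p$. It is an irreducible surface. The triples of linear forms with a common zero on $Y_p$ form an irreducible hypersurface $Z_p$, defined by the Chow form of $Y_p$.

A triple with a common zero on $C$ lies in $Z_p$. Suppose instead that the triple defines a morphism which is not birational. Then this morphism contracts a subscheme of length two containing $p$. The three forms have a common zero on the line spanned by this subscheme, and that line lies in $Y_p$. So every triple outside $U$ lies in $Z_p$ for all $p$.

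For $p\neq p'$ we have $Y_p\neq Y_{p'}$. Indeed, an irreducible surface which is a cone with two distinct vertices is a plane, and $C$ lies in no plane. Hence $Z_p\neq Z_{p'}$, and $Z_p\cap Z_{p'}$ has codimension two.
\end{proof}

\begin{lem}\label{lem:embedding}
The cycle map identifies $U$ with an open subset of the normalisation of $\Ch_{d,g,r}$.
\end{lem}

\begin{proof}
The points of $U$ are isomorphism classes of maps $f\colon C\to\PP^r$. The curve $f(C)$ determines the normalisation $\widetilde C$ together with its map to $\PP^r$. The curve $C$ is either $\widetilde C$ or is obtained from it by identifying two points with the same image, and there are only finitely many such pairs of points. So the cycle map $U\to\Ch_{d,g,r}$ is quasi-finite. It is dominant, and it is injective on the locus where $C$ is smooth, so it is birational. Zariski's main theorem now applies.
\end{proof}

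\begin{lem}\label{lem:slice}
A class $D\in\Pic(P)_\RR$ lies in $\Eff(P)$ if and only if $\pi^*D\in\Eff(Q)$. The same holds for the pseudo-effective cones.
\end{lem}

\begin{proof}
Pull-back preserves effectivity. For the converse, let $w$ be the relative dimension of $\pi$ and let $H$ be very ample on $Q$. The linear map $\rho(E)=\pi_*(E\cdot H^w)$ from $\Pic(Q)_\RR$ to $\Pic(P)_\RR$ sends effective classes to effective classes, because general members of $|H|$ meet a given divisor properly. By the projection formula, $\rho\circ\pi^*$ is multiplication by a positive integer. The statement for the closures follows by continuity.
\end{proof}

\mainthm*

\begin{proof}
The morphism from $X$ to the normalisation of $\Ch_{d,g,r}$ is an isomorphism outside a subset of codimension at least two in the target. By Lemmas~\ref{lem:big} and~\ref{lem:embedding}, $X$ has an open subset $V$ isomorphic to the complement in $Q$ of a closed subset of codimension at least two. So $\Cl(V)=\Pic(Q)$, and $\Cl(X)$ is finitely generated.

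Suppose that $\Psef(X)$ is polyhedral. Then $\Psef(V)=\Psef(Q)$ is polyhedral by Lemma~\ref{lem:open}. By Lemma~\ref{lem:slice}, so is its linear section $\Psef(P)=\Psef(\PPP)$. This contradicts Theorem~\ref{thm:shape}.

It remains to show that $\Eff(X)$ is not closed. By Theorem~\ref{thm:shape} and Lemma~\ref{lem:slice}, no class in $\Eff(X)$ restricts to $\pi^*\xi$ on $V$. We will find a class in $\Psef(X)$ that does.

Let $X'\to X$ be a projective resolution which is an isomorphism over $V$. Let $D$ be the divisor on $\JJ$ of a power of $\Phi_1$, regarded as a section of $\LL^m\otimes\lambda^k$ with $m>0$. For $N\geq1$, let $D_N\subset X'$ be the closure of the pull-back of $D$ to $V$ under $[N]\circ\phi\circ\pi$. On $V$ its class is $\pi^*(N^2m\xi+k\lambda)$.

Let $T\subset X'$ be a very general complete intersection curve for a very ample class. For every $N$, it is not contained in $D_N$ and meets $D_N$ only inside $V$. The curve $T$ determines a Jacobian over $\CC(T)$ and a point $x$ on it. Over $T\cap V$ this Jacobian extends to the semi-abelian scheme pulled back from $\JJ$. Choose a projective model over $T$ which contains this scheme and on which $D$ extends to an effective Cartier divisor $\overline D$. Then $D_N\cdot T$ is at most the degree of $\overline D$ on the section $Nx$. This degree is a Weil height of $Nx$, so it is $O(N^2)$ by the theorem of N\'eron and Tate.

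The effective classes $[D_N]/(N^2m)$ therefore have bounded degree. The pseudo-effective classes of bounded degree form a compact subset of $N^1(X')_\RR=\Cl(X')_\RR$, so a subsequence converges. The push-forward of the limit to $X$ lies in $\Psef(X)$ and restricts to $\pi^*\xi$ on $V$.
\end{proof}

\maincor*

\begin{proof}
For $r\geq3$ the general map in $U$ is an embedding. So in cases (1) and (3) the cycle map is a birational morphism from the normalisation to $\Ch_{d,g,r}$. For $r=2$ the general map in $U$ has nodal image, and $\dim Q=3d+g-1$. The Severi variety is irreducible of this dimension~\cite{Harris}, so its closure is $\Ch_{d,g,2}$. Thus Theorem~\ref{thm:main} applies to all three varieties, and to any normal projective variety mapping birationally onto one of them. If the Cox ring of such a variety were finitely generated, the degrees of finitely many generators would span its effective cone, which would then be closed and polyhedral.
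\end{proof}

\end{document}
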